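# A short proof of the nonlinear stability of Muskat bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo, García-Juárez, Patel and Strain proved that a circular gravity–capillary Muskat bubble is asymptotically stable in the critical Wiener space $\mathcal F^{1,1}$, for all values of the physical parameters. We give a short self-contained proof. All nonlinear estimates follow from one Banach-algebra bound and Cauchy's inequality. The linear theory is one weighted $\ell^1$ inequality. We also show that their decay estimate, stated with prefactor $1$, needs a larger prefactor exactly when $(1+A_\mu)|A_{\rho\sigma}|\ge12$.

## 1. Introduction

### 1.1 The equations

We use the setting of [7]. A bubble of area $\pi R^2$ moves through a second fluid in a porous medium. Measure length in units of $R$ and time in units of $R^3/A_\sigma$, where $A_\sigma>0$ is the surface tension parameter. Two parameters remain: the viscosity contrast $a=A_\mu\in[-1,1]$ and the ratio of gravity to surface tension $b=A_{\rho\sigma}\in\mathbb R$.

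Identify $\mathbb R^2$ with $\mathbb C$, and let primes denote $\partial_\alpha$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$. The interface is $c(t)+z(\alpha,t)$, where
$$z=re^{i\alpha},\qquad r=1+f,\qquad \dot c=ib+\frac1\pi\int_{\mathbb T}fe^{i\alpha}\,d\alpha,\qquad c(0)=0 .$$
The contour equations [7, §1.1] for $z$ and the mean-zero vorticity amplitude $\omega$ are
$$\omega=-2a\,BR\cdot z'+2(K-br\sin\alpha)',\qquad (\dot c+z_t)\cdot z'^\perp=BR\cdot z'^\perp ,$$
with
$$K=\frac{r^2+2r'^2-rr''}{(r^2+r'^2)^{3/2}},\qquad BR=\frac1{2\pi}\,\mathrm{pv}\!\int_{\mathbb T}\frac{(z(\alpha)-z(\beta))^\perp}{|z(\alpha)-z(\beta)|^2}\,\omega(\beta)\,d\beta .$$

Put $w=\omega/2$, and split the kernel of the Cauchy integral into real and imaginary parts:
$$\mathcal C_fw(\alpha)=\frac1\pi\,\mathrm{pv}\!\int_{\mathbb T}\frac{z'(\alpha)\,w(\beta)}{z(\alpha)-z(\beta)}\,d\beta=U_fw+iV_fw .$$
Then $BR\cdot z'^\perp=U_fw$, $BR\cdot z'=V_fw$ and $z_t\cdot z'^\perp=-rf_t$. Let $P$ be the projection onto the Fourier modes $\pm1$. The system becomes
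$$w+aV_fw=(K-br\sin\alpha)',\qquad \int_{\mathbb T}w\,d\alpha=0, \tag{1}$$
$$rf_t=\big(r\,(b\cos\alpha+Pf')\big)'-U_fw . \tag{2}$$

The choice of $R$ means that the initial datum satisfies
$$m(f_0)=0,\qquad\text{where}\quad m(f)=\frac1{4\pi}\int_{\mathbb T}(r^2-1)\,d\alpha . \tag{3}$$
This is a standing assumption in [7]. That paper also places the initial centroid at the origin, which we do not need.

*Sign convention.* The polar formula for $\mathcal D[f]$ in [7, §2] has the opposite sign to its definition $\mathcal D=-BR\cdot z'$. Here we read $\Delta_\beta f$ as $(f(\alpha)-f(\alpha-\beta))/(2\sin(\beta/2))$, as the computations in [7] do. The polar system of [7] is therefore (1)–(2) with $a=-A_\mu$. We treat every $a\in[-1,1]$, so both readings are covered.

### 1.2 The result

Let $\hat u_k$ be the Fourier coefficients of $u$. Set $\langle k\rangle=\max(1,|k|)$ and
$$\|u\|_{s,\rho}=\sum_{k\in\mathbb Z}\langle k\rangle^se^{\rho|k|}|\hat u_k| .$$
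The norm of $\mathcal F^{s,1}$ is $\|\cdot\|_{s,0}$, and the norm of $\mathcal F^{s,1}_\nu$ at time $t$ is $\|\cdot\|_{s,\nu t}$. Continuity in $\mathcal F^{s,1}_\nu$ means continuity of the weighted coefficient sequence in $\ell^1$. A *classical solution* is a real $f>-1$ that satisfies (1)–(2) pointwise for $t>0$, with $w(\cdot,t)$ integrable, and tends to $f_0$ in $\mathcal F^{1,1}$ as $t\to0$.

**Theorem 1.** *Let $a\in[-1,1]$, $b\in\mathbb R$ and $0<\nu<1/3$, and put $\gamma=(1+a)b$. There are $\varepsilon>0$ and $M\ge1$, depending only on $a,|b|,\nu$, such that the following holds for every real $f_0$ satisfying (3) and $\|f_0\|_{\mathcal F^{1,1}}\le\varepsilon$.*

1. *There is a classical solution $f\in C([0,\infty);\mathcal F^{1,1}_\nu)\cap L^1(0,\infty;\mathcal F^{4,1}_\nu)$.*
2. *For every $T>0$, it is the only classical solution in the larger class $C([0,T];\mathcal F^{1,1})\cap L^1(0,T;\mathcal F^{4,1})$.*
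3. *For all $t\ge0$,*
$$\|f(t)\|_{\mathcal F^{1,1}_\nu}\le Me^{-\nu t}\|f_0\|_{\mathcal F^{1,1}} , \tag{4}$$
*and $M=1$ if $|\gamma|\le12(1-3\nu)$.*

In particular the interface is analytic for $t>0$. Since $|\dot c-ib|=2|\hat f_1|$, it converges exponentially to a circle moving vertically with velocity $b$.

Theorem 1 contains the main theorem of [7], with one necessary correction. In the arXiv version of [7], the decay estimate is stated with $M=1$ for all parameters. When $|\gamma|<12$ we recover exactly that statement by taking $\nu$ small. In all other cases, for example $A_\mu=0$ and $A_{\rho\sigma}=13$, it is false.

**Proposition 2.** *Let $|\gamma|\ge12$ and $\nu'>0$. There are arbitrarily small data $f_0$, satisfying (3) and with centroid at the origin, such that $\|f(t)\|_{\mathcal F^{1,1}_{\nu'}}>\|f_0\|_{\mathcal F^{1,1}}$ for some $t>0$.*

For all parameters, the prefactor is $1$ in an equivalent norm; see (15).

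### 1.3 Earlier work and what is new

Without gravity, stability of smooth near-circular Hele-Shaw bubbles is due to Constantin and Pugh [4] and to Ye and Tanveer [11, 12]. Gancedo, García-Juárez, Patel and Strain included gravity, first for subcritical data of explicit size [6] and then for small critical data [7]. The proof in [7] is the simplest earlier proof known to us. With Haziot, they recently treated small Lipschitz perturbations of three-dimensional bubbles with equal viscosities [8], using spherical harmonics and Littlewood–Paley theory.

We keep the moving pole $c(t)$, the function spaces and the contraction argument of [7]. The estimates are replaced as follows.

* **Singular integrals.** In [7, §§3–4], the kernels are expanded into multilinear operators, which are bounded by evaluating a family of oscillatory integrals. We invert one divided difference in a Wiener algebra on $\mathbb T^2$ (Lemma 3). The only singular integral to evaluate is the Hilbert transform.
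* **Nonlinear estimates.** We prove one crude bound, in algebra norms that contain a free frequency scale $\lambda$. Cauchy's inequality and a choice of $\lambda$ turn it into the full quadratic difference estimate (Lemma 4). No interpolation or term-by-term difference estimate is needed.
* **Linear theory.** The proof in [7] imports from [6] the diagonalization of an infinite matrix and bounds on the change of basis. We use a recursively defined weight (Lemma 5).

Several ingredients are classical. Wiener norms with the weight $e^{\nu|k|t}$ go back to Duchon and Robert [5]. Analytic dependence of the Cauchy integral on the curve goes back to Calderón [3]. Expanding a divided difference into monomials is standard for operator Lipschitz functions [1], and rescaling a triangular matrix to make it diagonally dominant is standard linear algebra. We treat the area constraint by Baumgarte's device of adding a damping term that vanishes on it [2]. No result of [6, 7, 8] is used.

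## 2. The nonlinearity

In this section $\rho\ge0$ and $\lambda\ge1$ are parameters, and functions may be complex-valued. Constants $C$ depend only on $|b|$, and never on $\rho$ or $\lambda$.

### 2.1 Algebra norms

Write $x=e^{i\alpha}$ and $y=e^{i\beta}$. For $G=\sum G_{jk}x^jy^k$ and $s=1,2,3$, put
$$|G|_s=\sum_{j,k}\Big(1+\frac{|j+k|}\lambda\Big)^se^{\rho|j+k|}\,|G_{jk}| .$$
This includes functions of $\alpha$ alone and of $\beta$ alone. The weights are submultiplicative, so these are Banach algebra norms. They increase with $s$, dominate the supremum norm, and are invariant under complex conjugation.

For $u=u(\alpha)$, set
$$[u]=\|u\|_{1,\rho}+\lambda^{-3}\|u\|_{4,\rho}.$$
Comparing weights, and using $(1+\xi)^3\le4(1+\xi^3)$ for $\xi\ge0$, we get
$$|u'|_s\le\lambda|u|_{s+1},\qquad \|u\|_{1,\rho}\le\lambda|u|_1,\qquad |u|_3,\ |u'|_3\le4[u],\qquad |\sin\alpha|_2=|\cos\alpha|_2\le4e^\rho . \tag{5}$$

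Fix $\delta=1/40$, and let $B$ be the complex ball $\{f:[f]<\delta\}$. Let $W$ be the Banach space of mean-zero functions on $\mathbb T$ with norm $|\cdot|_1$. The Hilbert transform $H$, with symbol $-i\operatorname{sgn}k$, is an isometry of $W$.

### 2.2 The Cauchy integral

**Lemma 3.** *The maps $f\mapsto U_f$ and $f\mapsto V_f$ extend from real $f$ to holomorphic maps from $B$ into the bounded operators on $W$. They satisfy $\|U_f-H\|\le\frac12$ and $\|V_f\|\le\frac12$.*

*Proof.* We have $z(\alpha)-z(\beta)=(x-y)(1+q)$, where
$$q=\frac{xf(\alpha)-yf(\beta)}{x-y}=\sum_k\hat f_k\,\frac{x^{k+1}-y^{k+1}}{x-y}.$$
The last quotient is a sum of $|k+1|$ monomials $\pm x^jy^{k-j}$, each of total degree $k$. Hence
$$|q|_1\le|f|_1+|f'|_1\le8[f].$$

Define
$$SG(\alpha)=\frac1\pi\,\mathrm{pv}\!\int_{\mathbb T}\frac{ix}{x-y}\,G(\alpha,\beta)\,d\beta .$$
Since $\frac{ix}{x-y}=\frac12\cot\frac{\alpha-\beta}2+\frac i2$, we have $S(u(\beta))=Hu+i\hat u_0$. Thus $S(x^jy^k)=\pm i\,x^{j+k}$, and
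$$|SG|_1\le|G|_1 .$$
Termwise integration is legitimate because the Dirichlet integrals $\int_\tau^\pi\sin(k\theta)\cot(\theta/2)\,d\theta$ are bounded uniformly in $k\in\mathbb Z$ and $\tau\in(0,\pi)$.

Now $z'=ix(1+f-if')$, so
$$\mathcal C_fw=Hw+S\Big(\frac{f(\alpha)-if'(\alpha)-q}{1+q}\;w(\beta)\Big),\qquad w\in W .$$
By the geometric series, the fraction is holomorphic in $f\in B$ for the norm $|\cdot|_1$. Its norm is at most $16\delta/(1-8\delta)=\frac12$.

Next, $f\in C^4$ implies $q\in C^3(\mathbb T^2)$. Logarithmic differentiation of $(x-y)(1+q)$ gives
$$\mathcal C_fw=Hw+i\hat w_0+\frac1\pi\,\partial_\alpha\!\int_{\mathbb T}\log(1+q)\,w(\beta)\,d\beta . \tag{6}$$
So $\mathcal C_f$ preserves mean zero. It therefore acts on $W$, holomorphically in $f$, with $\|\mathcal C_f-H\|\le\frac12$.

The operator $\widetilde{\mathcal C}_fw=\overline{\mathcal C_{\bar f}\,\bar w}$ has the same properties. The required extensions are $U_f=\frac12(\mathcal C_f+\widetilde{\mathcal C}_f)$ and $V_f=\frac1{2i}(\mathcal C_f-\widetilde{\mathcal C}_f)$. ∎

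### 2.3 Reduction to one equation

On $B$ we have $|f|_2,|f'|_2\le\frac1{10}$ and $|f''|_2\le\frac\lambda{10}$, by (5). So $1/r$ and $(r^2+r'^2)^{-3/2}$ are given by uniformly convergent power series in the norm $|\cdot|_2$. Hence $K$ is holomorphic in $f$, and $|K|_2\le C\lambda$. By Lemma 3 and the Neumann series,
$$w(f)=(I+aV_f)^{-1}(K-br\sin\alpha)'$$
is holomorphic from $B$ to $W$, and $|w(f)|_1\le C\lambda^2e^\rho$.

For real $f$, the function $w(f)$ is real and is the only integrable solution of (1). Indeed, for any such solution, (6) gives $V_fw\in C^2\subset\mathcal F^{1,1}$. Then (1) puts $w$ in the space $W$ with $\rho=0$, where $I+aV_f$ is injective. In particular $w(f)$ does not depend on $\rho$ or $\lambda$. Taking $\rho=0$ and $\lambda$ large defines it for every real $f\in\mathcal F^{4,1}$ with $\|f\|_{1,0}<\delta$.

Set
$$F(f)=\frac1r\Big\{\big(r\,(b\cos\alpha+Pf')\big)'-U_fw(f)-m(f)\Big\}.$$
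By the preceding bounds and (5), $F$ is holomorphic on $B$, and
$$\|F(f)\|_{1,\rho}\le\lambda|F(f)|_1\le C\lambda^3e^\rho . \tag{7}$$

The system (1)–(2) reads $f_t=F(f)+m(f)/r$. The first two terms in the braces have mean zero, and $\frac d{dt}m(f)=\frac1{2\pi}\int rf_t\,d\alpha$. Hence $\dot m=0$ along (1)–(2), while $\dot m=-m$ along $f_t=F(f)$. In both cases (3) gives $m\equiv0$. So, **for data satisfying (3), the system (1)–(2) is equivalent to $f_t=F(f)$.** The added term serves to damp the zero mode.

**Lemma 4.** *We have $F(f)=Lf+N(f)$, where $N(0)=0$ and*
$$\widehat{(Lf)}_k=-\kappa_k\hat f_k+i\gamma k\,\hat f_{k+\operatorname{sgn}k},\qquad \kappa_k=\max(1,|k|^3-|k|). \tag{8}$$
*For real $f,g$, put $n_s=\|f\|_{s,\rho}+\|g\|_{s,\rho}$. If $n_1\le\delta/4$ and $n_4<\infty$, then*
$$\|N(f)-N(g)\|_{1,\rho}\le Ce^\rho\big(n_1\|f-g\|_{4,\rho}+n_4\|f-g\|_{1,\rho}\big). \tag{9}$$

*Proof.* At $f=0$ the solution of (1) is $w_0=-b\cos\alpha$, so $F(0)=-b\sin\alpha-Hw_0=0$. Let $L=dF(0)$ and $N=F-L$.

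*Proof of (9).* Let $[f]\le\delta/2$ and $[h_1]=[h_2]=1$. Apply Cauchy's inequality to $F(f+\zeta_1h_1+\zeta_2h_2)$ on the bidisc $|\zeta_1|,|\zeta_2|<\delta/4$. By (7), the second derivative $d^2F=d^2N$ has norm at most $C\lambda^3e^\rho$ on the ball $[f]\le\delta/2$. Since $dN(0)=0$, for $f,g$ in this ball we obtain
$$\|N(f)-N(g)\|_{1,\rho}\le C\lambda^3e^\rho\,([f]+[g])\,[f-g] .$$
Given $f,g$ as in the lemma, not both zero, choose $\lambda^3=n_4/n_1\ge1$. Then $[f]+[g]=2n_1\le\delta/2$, and the last inequality is (9).

*Proof of (8).* Let $f$ be real. Write $q=f(\beta)+\frac x{x-y}(f(\alpha)-f(\beta))$. By (6), the part of $\mathcal C_fw_0$ that is linear in $f$ equals
$$\frac1\pi\,\partial_\alpha\!\int_{\mathbb T}q\,w_0(\beta)\,d\beta=i\big(H(fw_0)-fHw_0\big)'=ib\big(f\sin\alpha-H(f\cos\alpha)\big)' .$$
This is purely imaginary, so it contributes only to $V_fw_0$. The linear part of $K$ is $-f-f''$. By (1), the linear part of $w(f)$ is therefore
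$$w_1=-(f+f'')'-\gamma(f\sin\alpha)'+ab\,H(f\cos\alpha)' .$$
Using $H^2=-I$ on mean-zero functions, we find
$$\begin{aligned}Lf&=b(f\cos\alpha)'-Pf-Hw_1-\hat f_0\\&=H(f+f'')'-Pf-\hat f_0+\gamma\big\{(f\cos\alpha)'+H(f\sin\alpha)'\big\}.\end{aligned}$$
The first three terms of the last line have combined symbol $-\kappa_k$. The $k$-th coefficient of the braces is
$$\frac{ik}2(\hat f_{k-1}+\hat f_{k+1})+\frac{|k|}{2i}(\hat f_{k-1}-\hat f_{k+1})=ik\,\hat f_{k+\operatorname{sgn}k}.\qquad∎$$

## 3. The linear estimate

By (8), gravity only feeds each mode into the next lower one. We give the higher modes enough weight to absorb this transfer. Put $p_0=p_1=1$ and
$$p_k=\max\Big\{k,\ \frac{|\gamma|\,p_{k-1}}{(1-3\nu)\,k(k+1)}\Big\}\qquad(k\ge2).$$
Since $\kappa_k=(k-1)k(k+1)$ for $k\ge2$, this gives
$$|\gamma|(k-1)\,p_{k-1}\le(1-3\nu)\,\kappa_kp_k\qquad(k\ge2). \tag{10}$$

For large $k$ we have $p_k\le\max(k,p_{k-1})$, so
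$$M:=\sup_{k\ge0}\,p_k/\langle k\rangle<\infty .$$
If $|\gamma|\le12(1-3\nu)$, then $p_k=k$ for $k\ge1$ by induction, because $12(k-1)\le k^2(k+1)$ for all integers $k\ge2$. In that case $M=1$.

At time $t$, define
$$E(u)=\sum_kp_{|k|}\,e^{\nu(1+|k|)t}|\hat u_k|,\qquad D(u)=\sum_k\kappa_k\,p_{|k|}\,e^{\nu(1+|k|)t}|\hat u_k| .$$
Since $\frac34\langle k\rangle^3\le\kappa_k\le\langle k\rangle^3$,
$$\|u\|_{1,\nu t}\le e^{-\nu t}E(u)\le M\|u\|_{1,\nu t},\qquad \tfrac34\|u\|_{4,\nu t}\le e^{-\nu t}D(u)\le M\|u\|_{4,\nu t}. \tag{11}$$
Let $X$ be the Banach space of real $u\in C([0,\infty);\mathcal F^{1,1}_\nu)$ with
$$\|u\|_X=\sup_{t\ge0}E(u)+\nu\int_0^\infty D(u)\,dt<\infty .$$

In the next lemma, solutions have absolutely continuous Fourier coefficients and satisfy the equation for almost every $t$.

**Lemma 5.** *If $u_t=Lu+h$ on $[0,t]$ and $\int_0^tD(u)<\infty$, then*
$$E(u(t))+\nu\int_0^tD(u)\le E(u(0))+\int_0^tE(h). \tag{12}$$
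*Given real $u(0)\in\mathcal F^{1,1}$ and real $h$ with $\int_0^\infty E(h)<\infty$, there is a unique solution $u\in X$, and*
$$\|u\|_X\le2E(u(0))+2\int_0^\infty E(h).$$

*Proof.* By (8), for almost every time,
$$\frac d{dt}|\hat u_k|+\kappa_k|\hat u_k|\le|\gamma k|\,|\hat u_{k+\operatorname{sgn}k}|+|\hat h_k| .$$
Multiply by $p_{|k|}e^{\nu(1+|k|)t}$, integrate in time, and sum over $k$. Differentiating the exponential costs at most $2\nu\int D(u)$, because $1+|k|\le2\kappa_k$. The coupling term costs at most $(1-3\nu)\int D(u)$, by (10). This proves (12), and with it uniqueness and the bound in $X$.

For existence, note that $L$ preserves the trigonometric polynomials of degree at most $n$. Truncating $u(0)$ and $h$ to $|k|\le n$ thus gives a finite linear system of ODEs. By (12), its solutions form a Cauchy sequence in $X$ as $n\to\infty$. The limit solves the equation. ∎

## 4. Proof of Theorem 1

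Take $\rho=\nu t$ in (9) and use (11). Whenever $E(f),E(g)\le\delta/8$ and $D(f),D(g)<\infty$, we get
$$E\big(N(f)-N(g)\big)\le C_1\Big\{\big(E(f)+E(g)\big)D(f-g)+\big(D(f)+D(g)\big)E(f-g)\Big\}. \tag{13}$$
Here $C_1=\frac43MC$ does not depend on $t$. The factor $e^{\nu t}$ in (11) occurs once on the left and twice on the right, which absorbs the factor $e^\rho$ in (9).

Fix
$$\eta=\min\Big(\frac\delta8,\ \frac\nu{8C_1}\Big),\qquad \varepsilon=\frac\eta{4M}.$$

**Existence.** For $\|f\|_X,\|g\|_X\le\eta$, integrating (13) gives
$$\int_0^\infty E\big(N(f)-N(g)\big)\,dt\le\frac{C_1}\nu\big(\|f\|_X+\|g\|_X\big)\|f-g\|_X\le\frac14\|f-g\|_X . \tag{14}$$
Let $\Phi(f)\in X$ be the solution of $u_t=Lu+N(f)$ with $u(0)=f_0$. By Lemma 5,
$$\|\Phi(f)-\Phi(g)\|_X\le\tfrac12\|f-g\|_X,\qquad \|\Phi(0)\|_X\le2M\|f_0\|_{1,0}\le\eta/2 .$$
So $\Phi$ is a contraction of the closed ball of radius $\eta$. Its fixed point $f$ solves $f_t=F(f)$ and satisfies $\|f\|_X\le4M\|f_0\|_{1,0}$. By (11), it lies in the spaces stated in part 1.

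Because of the exponential weight, $f\in C((0,\infty);\mathcal F^{4,1})$. Hence $w(f)$ and $F(f)$ are continuous in $\mathcal F^{1,1}$ for $t>0$, and $f\in C^1((0,\infty);\mathcal F^{1,1})$. By §2.3, $f$ is a classical solution of (1)–(2).

**Decay.** With $g=0$, (13) gives $E(N(f))\le2C_1\eta\,D(f)\le\nu D(f)$. Then (12) yields
$$E(f(t))\le E(f(0))\le M\|f_0\|_{1,0}\le\eta/4 . \tag{15}$$
By (11), this implies (4).

**Uniqueness.** In this paragraph, delete the exponential factor from $E$ and $D$. Then (12) holds with the same proof, (13) follows from (9) with $\rho=0$, and (15) remains true.

Let $g$ be a classical solution in $C([0,T];\mathcal F^{1,1})\cap L^1(0,T;\mathcal F^{4,1})$ with $g(0)=f_0$. Let $[0,t_1]\subset[0,T]$ be the largest initial interval on which $E(g)\le\eta$. By §2.3,
$$g_t=F(g)+\frac{m(g)}{1+g}\qquad\text{for almost every }t\le t_1 .$$
The right side is in $L^1(0,t_1;\mathcal F^{1,1})$ by Lemma 4. An everywhere differentiable function with integrable derivative is the integral of its derivative [9, Theorem 7.21], so $g$ is absolutely continuous in time. Hence $m(g)=0$ and $g_t=F(g)$, as in §2.3.

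Apply (12) and (13) to $u=f-g$. Since $2C_1\eta\le\nu$, the term containing $D(u)$ is absorbed, and
$$E(u(t))\le C_1\int_0^t\big(D(f)+D(g)\big)E(u),\qquad t\le t_1 .$$
Gronwall's inequality gives $g=f$ on $[0,t_1]$. Then $E(g(t_1))\le\eta/4$ by (15), so continuity forces $t_1=T$. ∎

## 5. Proof of Proposition 2

The mechanism is transient growth for the non-normal operator $L$, familiar from hydrodynamic stability [10]. For small $\tau>0$, take
$$f_0^\tau=\tau\cos2\alpha+\sqrt{1-\tau^2/2}-1 .$$
This datum satisfies (3), and $\|f_0^\tau\|_{1,0}=2\tau+O(\tau^2)$. It is $\pi$-periodic, so the centroid is at the origin. Let $f^\tau$ be the solution given by Theorem 1 with $\nu=1/4$. By uniqueness, it does not depend on this choice of $\nu$.

By (8), $L\cos2\alpha=-6\cos2\alpha-\gamma\sin\alpha$ and $L\sin\alpha=-\sin\alpha$. So
$$v=e^{-6t}\cos2\alpha-\frac\gamma5\,(e^{-t}-e^{-6t})\sin\alpha$$
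solves $v_t=Lv$ with $v(0)=\cos2\alpha$.

Since $\|f^\tau\|_X=O(\tau)$, (14) gives $\int_0^\infty E(N(f^\tau))=O(\tau^2)$. Applying (12) to $f^\tau-\tau v$ shows that $f^\tau(t)=\tau v(t)+O(\tau^2)$ in $\mathcal F^{1,1}$. Keeping only the modes $\pm1$ and $\pm2$, we obtain for each fixed $t$
$$\liminf_{\tau\to0}\frac{\|f^\tau(t)\|_{1,\nu't}}{\|f^\tau_0\|_{1,0}}\ \ge\ e^{(2\nu'-6)t}+\frac{|\gamma|}{10}\,e^{\nu't}(e^{-t}-e^{-6t})=1+\Big(2\nu'+\frac{|\gamma|-12}2\Big)t+O(t^2).$$
If $|\gamma|\ge12$, the right side exceeds $1$ for small $t>0$. ∎

## References

1. A. B. Aleksandrov and V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys 71 (2016); arXiv:1611.01593.
2. J. Baumgarte, *Stabilization of constraints and integrals of motion in dynamical systems*, Comput. Methods Appl. Mech. Engrg. 1 (1972), 1–16.
3. A. P. Calderón, *Cauchy integrals on Lipschitz curves and related operators*, Proc. Nat. Acad. Sci. USA 74 (1977), 1324–1327.
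4. P. Constantin and M. Pugh, *Global solutions for small data to the Hele-Shaw problem*, Nonlinearity 6 (1993), 393–415.
5. J. Duchon and R. Robert, *Global vortex sheet solutions of Euler equations in the plane*, J. Differential Equations 73 (1988), 215–224.
6. F. Gancedo, E. García-Juárez, N. Patel and R. M. Strain, *Global regularity for gravity unstable Muskat bubbles*, Mem. Amer. Math. Soc. 292 (2023), no. 1455; arXiv:1902.02318.
7. F. Gancedo, E. García-Juárez, N. Patel and R. M. Strain, *On nonlinear stability of Muskat bubbles*, arXiv:2312.14323.
8. F. Gancedo, E. García-Juárez, S. V. Haziot, N. Patel and R. M. Strain, *Nonlinear stability of 3D Muskat bubbles*, arXiv:2609.30197.
9. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
10. L. N. Trefethen, A. E. Trefethen, S. C. Reddy and T. A. Driscoll, *Hydrodynamic stability without eigenvalues*, Science 261 (1993), 578–584.
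11. J. Ye and S. Tanveer, *Global existence for a translating near-circular Hele-Shaw bubble with surface tension*, SIAM J. Math. Anal. 43 (2011); arXiv:0907.2054.
12. J. Ye and S. Tanveer, *Global solutions for a two-phase Hele-Shaw bubble for a near-circular initial shape*, Complex Var. Elliptic Equ. 57 (2012); arXiv:0810.2980.
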